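\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{definition}{Definition}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\LL{\mathcal{L}}
\def\FF{\mathcal{F}}
\subjclass[2020]{Primary 13E10, secondary 13C40, 14N05}
\keywords{Lefschetz properties, non-Lefschetz locus, complete intersection}
\title{Complete Intersections with Large Non-Lefschetz Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $A=\C[x_0,\ldots,x_m]/I$ be an artinian complete intersection of forms of degree $d\geq2$. We show that the linear forms which are not injective on $A_{t-1}$ form a projective set of dimension at most one for $2t\leq 3d-2$, and that this range is optimal. We classify the curves that occur for $t=d$: they come from rational functions, isogenies of elliptic curves and power maps. We prove a sharp dimension bound for annihilators of several linear forms. For quadrics, we show that a counterexample of least codimension to the Strong Lefschetz Property contains only finitely many reducible quadrics, up to scalars.
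\end{abstract}
\maketitle

\section{Introduction}
A graded artinian algebra $A$ has the Weak Lefschetz Property (WLP) when multiplication $\mu_z\colon A_{t-1}\to A_t$ by a general linear form has maximal rank for every $t$. It has the Strong Lefschetz Property (SLP) when the same holds for all powers of $z$. Both properties are expected for complete intersections (c.i.) in characteristic zero \cite{RRR}. They hold for monomial c.i. \cite{St,Wa}, and the WLP holds in three variables \cite{HMNW}.

Suppose that all the equations have degree $d$. Alzati and Re \cite{AR}, extending a result of \cite{MN}, proved that the non-Lefschetz locus of $A_{d-1}\to A_d$ has dimension at most one. They also proved the WLP for five quadrics. Injectivity of a general $\mu_z$ was then obtained in larger ranges in \cite{BMMN4,BM}, and for $t\leq(3d-1)/2$, $m\geq4$, in \cite{BMMN26}. Non-Lefschetz loci of monomial and of general c.i. are studied in \cite{BMMN}.

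In this article we determine how large these loci can be for an arbitrary c.i., and we describe the extremal algebras. Theorem \ref{thm:range} extends the dimension bound of \cite{AR} from degree $d$ to all degrees $t\leq(3d-2)/2$, and the bound fails in the next degree. Theorem \ref{thm:class} classifies the cases of equality in degree $d$. A curve in the locus always spans a c.i. subalgebra over which $A$ is free, and this subalgebra belongs to one of three explicit families.

Theorem \ref{thm:linear} is the analogue of the bound of \cite{AR} for $c$ linear forms, in degree $c(d-1)$. It shows that the kernel elements produced by linear spaces never contradict the WLP, and that they can reach exactly the conjectured threshold. Finally, Theorem \ref{thm:quadrics} proves the SLP for the three families when $d=2$, in every codimension. It reduces the SLP to fewer variables for every c.i. containing infinitely many reducible quadrics.

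We do not prove the WLP conjecture, and we do not enlarge the range of \cite{BMMN26} for a general linear form. The closest precedent for Theorem \ref{thm:class} is the classification by Dabija and Jonsson \cite{DJ} of the endomorphisms of $\PP^2$ preserving an algebraic web, where the plane versions of our families appear. Here the dimension is arbitrary and no invariance is assumed. For symmetric products of rational functions see also \cite{GHK}. The method of differentiating a relation $zQ=0$ is taken from \cite{AR}.

The article is organized as follows. Section \ref{sec:setup} fixes notation and introduces the three families. Section \ref{sec:linear} treats linear spaces, and Section \ref{sec:diff} contains the differential arguments. The classification is in Section \ref{sec:curves}, and the application to quadrics is in Section \ref{sec:quadrics}.

\section{General setup}\label{sec:setup}
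\subsection*{Notations}
Put $U^*=\langle x_0,\ldots,x_m\rangle$ and $R=S^\bullet U^*$. Let $I=(f_0,\ldots,f_m)$ be generated by a regular sequence of forms of degree $d\geq2$. The algebra $A=R/I$ has dimension $d^{m+1}$ and socle degree $s=(m+1)(d-1)$. The $f_i$ define a polynomial map $f\colon U\to I_d^*$ and a finite morphism
$$\varphi\colon\PP(U)\to\PP(I_d^*)$$
of degree $d^m$. Projective spaces parametrize one-dimensional subspaces.

\begin{definition}
We write $\LL_t\subseteq\PP(A_1)$ for the closed set of those $[z]$ for which $\mu_z\colon A_{t-1}\to A_t$ is not injective.
\end{definition}

The WLP says that $\LL_t\neq\PP(A_1)$ whenever $t-1<s/2$. The following facts are standard.

\begin{prop}\label{prop:facts}
\begin{enumerate}
\item Any $r$ independent elements of $I_d$ form a regular sequence.
\item If $V\subseteq U^*$ has dimension $c$, the Koszul homology $H_j(f;R/(V))$ equals $\operatorname{Tor}^R_j(A,R/(V))$. It vanishes for $j>c$, and equals $(0:_AV)(-c)$ for $j=c$.
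\item If $M\subseteq\PP(U)$ is a linear space of dimension $j$, the fibers of $\varphi|_M$ have at most $d^j$ points. If $\varphi(M)$ is linear, the general fiber has exactly $d^j$ points.
\end{enumerate}
\end{prop}

For $z\in A_1$, the nonzero quotients
$$\big((0:z^{i+1})+(z)\big)\big/\big((0:z^{i})+(z)\big),\qquad i\geq0,$$
are the \emph{central simple modules} of $(A,z)$. We use two theorems of Harima and Watanabe.

\begin{prop}\label{prop:HW}
Let $A$ be a standard graded artinian Gorenstein $\C$-algebra.
\begin{enumerate}
\item {\rm\cite{HW1}} If for some $z\in A_1$ all the central simple modules of $(A,z)$ have the SLP, then so does $A$.
\item {\rm\cite[Theorem 6.1]{HW2}} Suppose that $A$ is free over a standard graded subalgebra $B$. If $B$ and $A/B_+A$ are Gorenstein and have the SLP, then $A$ has the SLP.
\end{enumerate}
\end{prop}

\subsection{Norm algebras}\label{subsec:norm}
Let $\psi\colon C\to C'$ be a map of degree $d$ between smooth projective curves. Let $U$ be a $(k+1)$-dimensional space of sections of a line bundle $L$ on $C$. We consider three cases.
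\begin{enumerate}
\item[(a)] $C=C'=\PP^1$, $\deg L=k\geq1$ and $U=H^0(L)$.
\item[(b)] $C$ and $C'$ have genus one, $\deg L=k+1\geq3$ and $U=H^0(L)$.
\item[(c)] $C=C'=\PP^1$, $\psi(\tau)=\tau^d$, $k\geq2$, and $U$ consists of the polynomials $\sum_{i=0}^{k+1}a_i\tau^i$ with $a_0=a_{k+1}$.
\end{enumerate}
The norm along $\psi$ is a homogeneous map of degree $d$ on $U$, which vanishes only at $0$. In each case it takes values in a space of dimension $k+1$. For (a) and (b) this holds because the norm of $L$ has the same degree as $L$. For (c), the extreme coefficients of the norm are $a_0^d$ and $\pm a_{k+1}^d$.

Hence the components of the norm generate a c.i. ideal of $S^\bullet U^*$. We call the quotient a \emph{norm algebra}. If $z_u\in U^*$ is evaluation at $u\in C$, the ideal is generated by the products
\begin{equation}\label{eq:norm}
\prod_{u\in\psi^{-1}(y)}z_u,\qquad y\in C'\text{ general}.
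\end{equation}
So $\LL_d$ contains the curve described by $[z_u]$. This is a rational normal curve in case (a), an elliptic normal curve in case (b), and a nodal curve of degree $k+1$ in case (c). Type (a) with $k=1$ gives all c.i. of two binary forms of degree $d$.

\section{Linear spaces and annihilators}\label{sec:linear}
Fix $1\leq c\leq m$. By Proposition \ref{prop:facts}(1), a subspace $V\subset U^*$ of dimension $c$ satisfies $\dim(I_d\cap(V))\leq c$. Let $\FF_c\subseteq Gr(c,U^*)$ be the closed set where equality holds. Thus $V\in\FF_c$ exactly when $\varphi$ maps $\PP(V^\perp)$ onto a linear space.

\begin{lm}\label{lm:ann}
The ideal $(0:_AV)$ vanishes in degrees less than $c(d-1)$. It is nonzero in degree $c(d-1)$ if and only if $V\in\FF_c$.
\end{lm}
\begin{proof}
The $c$-th term of the Koszul complex of $f$ over $R/(V)$ starts in degree $cd$. In that degree there are no boundaries, and the cycles are $\bigwedge^c(I_d\cap(V))$. Apply Proposition \ref{prop:facts}(2).
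\end{proof}

\begin{thm}\label{thm:linear}
One has $\dim\FF_c\leq c$.
\end{thm}
\begin{proof}
The case $c=m$ is trivial. Let $c<m$, and suppose that a component $F$ of $\FF_c$ has dimension greater than $c$. We view its points as the subspaces $\Lambda=V^\perp\subset U$. Put $\Lambda'=f(\Lambda)$, and let $X\subseteq U$ be the irreducible cone swept out by the $\Lambda$.

The map $f|_X$ is finite, so it is an immersion at a general point. Fix a general $\Lambda\in F$. There is a dense open cone $\Lambda^\circ\subset\Lambda$ at whose points $p$ the variety $X$ is smooth and $df_p|_{T_pX}$ is injective. At such points $df_p(\Lambda)=\Lambda'$.

A tangent vector to $F$ at $\Lambda$ is a linear map $\theta\colon\Lambda\to U/\Lambda$. It induces a tangent vector $\theta'\colon\Lambda'\to I_d^*/\Lambda'$. Let $\Lambda(\tau)$ be an arc in $F$ with tangent $\theta$, and choose $p(\tau)\in\Lambda(\tau)$ with $p(0)=p\in\Lambda^\circ$. Then $\dot p\in T_pX$ represents $\theta(p)$, and $df_p(\dot p)$ represents $\theta'(f(p))$. Therefore
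\begin{equation}\label{eq:fix}
\theta(p)=0\iff\theta'(f(p))=0\qquad(p\in\Lambda^\circ).
\end{equation}

Take a general $[q]\in\PP(\Lambda')$. It has $d^{m-c}$ preimages in $\PP(\Lambda)$, all lying in $\PP(\Lambda^\circ)$. Let $[p]$ be one of them. Since $\dim F>c=\dim U/\Lambda$, there is a tangent vector $\theta\neq0$ with $\theta(p)=0$. By \eqref{eq:fix} we get $\theta'(q)=0$, and by \eqref{eq:fix} again all $d^{m-c}$ preimages lie in $\PP(\ker\theta)$. This linear space has dimension less than $m-c$, contradicting Proposition \ref{prop:facts}(3).
\end{proof}

\begin{cor}
The points $[z]$ lying in some $V\in\FF_c$ form a set of dimension at most $2c-1$. If a general $z$ lies in such a $V$, then $c(d-1)\geq s/2$.
\end{cor}
\begin{proof}
The dimension is at most $c+(c-1)$. If it equals $m$, then $2c\geq m+1$.
\end{proof}

\begin{rmk}
Both bounds are sharp. For $I=(x_0^d,\ldots,x_m^d)$, the spaces $\langle x_i-a_ix_0\mid 1\leq i\leq c\rangle$ form a $c$-dimensional family in $\FF_c$. In a tensor product of $c$ binary c.i., a general form is $z=z_1+\cdots+z_c$, with $z_i$ in the $i$-th factor. Then $\langle z_1,\ldots,z_c\rangle\in\FF_c$, so $z$ has a kernel in degree exactly $s/2$. The case $c=1$ of Theorem \ref{thm:linear} is the bound of \cite{AR}.
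\end{rmk}

\section{Differential lemmas}\label{sec:diff}
A \emph{syzygy of degree $e$} on the hyperplane $H=V(z)$ is a vector $a\in(R/(z))_e^{m+1}$ with $\sum a_if_i=0$ in $R/(z)$.

\begin{lm}\label{lm:wedge}
\begin{enumerate}
\item For $0\leq e<d$, one has $[z]\in\LL_{d+e}$ if and only if $H$ carries a nonzero syzygy of degree $e$.
\item If $a,b$ are syzygies on $H$ with $\deg a+\deg b<d$, then $a\wedge b=0$.
\end{enumerate}
\end{lm}
\begin{proof}
By Proposition \ref{prop:facts}(2), the kernel of $\mu_z$ is $H_1(f;R/(z))$, up to a shift. There are no boundaries with coefficients of degree less than $d$, which gives (1). In (2), $a\wedge b$ is a Koszul $2$-cycle, hence a boundary. Its coefficients have degree less than $d$, so it is zero.
\end{proof}

A form of the identity in (2) also occurs in the main proof of \cite{BMMN26}.

\begin{thm}\label{thm:range}
If $2t\leq3d-2$, then $\dim\LL_t\leq1$.
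\end{thm}
\begin{proof}
Suppose that $\LL_t$ contains an irreducible surface $\Gamma$, and take $t$ minimal for this $\Gamma$. Then $t=d+e$ with $e\geq0$ and $2e+1<d$. For general $[z]\in\Gamma$ there is a nonzero syzygy $a$ of degree $e$ on $H=V(z)$. Its entries are coprime by minimality, so it is unique up to a scalar by Lemma \ref{lm:wedge}(2). We obtain a rational map
$$\alpha\colon\{([p],[z])\in\PP(U)\times\Gamma\mid z(p)=0\}\dashrightarrow\PP^m,\qquad\alpha(p,z)=[a(p)].$$

Choose parameters $\lambda_1,\lambda_2$ at a general point of $\Gamma$. Lift $a$ to $R$ analytically in $\lambda$, and write $\sum a_if_i=zQ$. With $z_j=\partial_jz$, differentiation gives
$$\sum_i(\partial_ja_i)f_i=z_jQ+z\,\partial_jQ.$$
Hence $b=z_2\,\partial_1a-z_1\,\partial_2a$ is a syzygy of degree $e+1$ on $H$. By Lemma \ref{lm:wedge}(2), $a\wedge b=0$.

The vector $z_2(p)\partial_1-z_1(p)\partial_2$ spans the tangent line to the curve $\Gamma_p=\{[z]\in\Gamma\mid z(p)=0\}$. Thus $\alpha(p,\cdot)$ has zero derivative along $\Gamma_p$. For general $p$ this curve is irreducible by Bertini's theorem, so $\alpha$ depends only on $p$. Write $\alpha=(g_0:\cdots:g_m)$ with coprime forms $g_i\in R$. Then $\sum g_if_i=0$, which forces $\deg g_i\geq d$.

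The base locus of the $g_i$ has codimension at least two. Each of its components of codimension two lies in at most a pencil of hyperplanes. Since $\Gamma$ is a surface, the $g_i$ remain coprime on $H$ for general $[z]\in\Gamma$. On $H$ they are proportional to the $a_i$, so $\deg g_i=e<d$, a contradiction.
\end{proof}

\begin{rmk}
The range is optimal for every $m\geq2$. Let $t$ be the least integer with $2t\geq3d-1$. A c.i. $B$ of three ternary forms of degree $d$ has $\dim B_{t-1}>\dim B_t$. So $\LL_t$ contains the plane $\PP(B_1)$ whenever $B$ is a tensor factor of $A$.
\end{rmk}

The next lemma is a pointwise form of the classical uniqueness of the linearization of a web; see \cite{PP}.

\begin{lm}\label{lm:web}
Let $k\geq2$, and let $z_1,\ldots,z_{k+2}$ be linear forms on $\C^k$, any $k$ of which are independent. Let $T\colon\C^k\to\C^k$ be a homogeneous quadratic map with $T(\ker z_j)\subseteq\ker z_j$ for all $j$. Then $T(v)=\mu(v)v$ for a linear form $\mu$.
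\end{lm}
\begin{proof}
We may take $z_i=v_i$ for $i\leq k$, $z_{k+1}=\sum v_i$ and $z_{k+2}=\sum c_iv_i$, with the $c_i$ nonzero and distinct. The first $k+1$ conditions give $T_i=v_i\lambda_i$ and $\sum v_i\lambda_i=\mu\sum v_i$, for linear forms $\lambda_i,\mu$. Hence $\lambda_i-\mu=\sum_j\omega_{ij}v_j$ with $\omega$ skew-symmetric. The last condition says that $z_{k+2}$ divides
$$\sum_{i<j}(c_i-c_j)\,\omega_{ij}v_iv_j.$$
This quadric has no square terms and every $c_i$ is nonzero, so the quotient is zero. Thus $\omega=0$.
\end{proof}

\section{Curves in the non-Lefschetz locus}\label{sec:curves}
Let $\Gamma\subseteq\LL_d$ be an irreducible curve of degree $\delta$, spanning $\PP(V)$, with $\dim V=k+1$. For $[z]\in\Gamma$ there is a nonzero multiple of $z$ in $I_d$. It is unique up to a scalar by Proposition \ref{prop:facts}(1). A form has at most $d$ linear factors, so these multiples describe a curve $\Gamma'\subseteq\PP(I_d)$. Let $\delta'$ be its degree and $\PP(W)$ its span.

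Let $\psi\colon C\to C'$ be the induced map between the normalizations of $\Gamma$ and $\Gamma'$. For $u\in C$ and $y\in C'$, write $z_u\in V$ and $f_y\in W$ for the corresponding forms. Write $H_u\subset\PP(U)$ and $H'_y\subset\PP(I_d^*)$ for the corresponding hyperplanes. Then $\varphi(H_u)=H'_{\psi(u)}$.

We use the general position theorem \cite[III.1]{ACGH}: in a general hyperplane section of a nondegenerate irreducible curve in $\PP^k$, any $k$ points are independent.

\begin{prop}\label{prop:sub}
One has $\deg\psi=d$ and $\delta'=\delta$. The space $W$ equals $I_d\cap S^dV$, has dimension $k+1$, and is spanned by the products \eqref{eq:norm}. The algebra $A$ is free over the c.i.
$$A_\Gamma=S^\bullet V/(W),$$
and $A/VA$ is a c.i. of $m-k$ forms of degree $d$.
\end{prop}
\begin{proof}
Put $\dim W=k'+1$. Since $W\subset(V)$, we have $k'\leq k$. Suppose $k'<k$, and take general $u_0,\ldots,u_{k'}\in C$. The forms $f_{\psi(u_i)}$ span $W$. So the linear space $\bigcap H_{u_i}$, of codimension $k'+1$, is a component of the zero locus of $W$. It therefore does not move with the $u_i$. This means that $\Gamma$ spans only a $\PP^{k'}$, which is false. Hence $k'=k$.

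Let $r=\deg\psi$, and consider
$$X=\{(u,p)\mid p\in H_u\},\qquad X'=\{(y,q)\mid q\in H'_y\}.$$
These have degrees $\delta$ and $\delta'$ over $\PP(U)$ and $\PP(I_d^*)$. The map $(\psi,\varphi)\colon X\to X'$ has degree $rd^{m-1}$. Computing the degree of $X\to\PP(I_d^*)$ in two ways gives
\begin{equation}\label{eq:deg1}
d\delta=r\delta'.
\end{equation}
If $k=1$, then $\delta=\delta'=1$ and $r=d$.

Let $k\geq2$, and take general $u_1,\ldots,u_{k-1}\in C$. Projection from these points, and from their images, gives maps $\pi\colon C\to\PP^1$ and $\pi'\colon C'\to\PP^1$. Their degrees are $\delta-k+1$ and $\delta'-k+1$.

On $\Lambda=\bigcap H_{u_i}$, the space $V$ restricts to a pencil $\langle w_0,w_1\rangle$ of linear forms. The space $W$ restricts to a pencil $\langle g_0,g_1\rangle$, and $g_0,g_1$ are coprime by Proposition \ref{prop:facts}(1). Since $z_u$ divides $f_{\psi(u)}$, the function $g_0/g_1$ is constant on a general member of the first pencil. Thus $g_0/g_1=\gamma(w_0/w_1)$ for a rational function $\gamma$ of degree $d$. With the natural identifications of the pencils, $\pi'\circ\psi=\gamma\circ\pi$. Hence
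$$d(\delta-k+1)=r(\delta'-k+1).$$
Comparing with \eqref{eq:deg1}, we get $r=d$ and $\delta'=\delta$.

For general $y$, the form $f_y$ is now divisible by $d$ distinct linear forms $z_u$, so it is their product. Therefore $W\subseteq S^dV$. By Proposition \ref{prop:facts}(1), $W=I_d\cap S^dV$, and both $A_\Gamma$ and $A/VA$ are c.i. as stated. Finally, $A$ is generated over $A_\Gamma$ by $\dim A/VA=d^{m-k}$ elements, and $\dim A=d^{m-k}\dim A_\Gamma$. So $A$ is free.
\end{proof}

\begin{thm}\label{thm:class}
For every irreducible curve $\Gamma\subseteq\LL_d$, the subalgebra $A_\Gamma$ is a norm algebra, and $\Gamma$ is its curve of evaluations. In particular $\deg\Gamma\leq k+1$. Consequently $\LL_d$ is infinite if and only if $A$ contains a norm algebra of degree $d$ as a graded subalgebra.
\end{thm}
\begin{proof}
The ``if'' part follows from \eqref{eq:norm}. For the rest, we may replace $A$ by $A_\Gamma$, so that $m=k$. If $\delta=k$, then $\Gamma$ and $\Gamma'$ are rational normal curves, and Proposition \ref{prop:sub} shows that we are in case (a). From now on $k\geq2$ and $\delta\geq k+1$.

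\smallskip\noindent{\bf Case 1: $\delta\geq k+2$.}
We show that this is impossible. At a general point $p$, the map $\varphi$ is a local isomorphism. In affine charts at $p$ and $\varphi(p)$, put
$$T(v)=(d\varphi_p)^{-1}\,d^2\varphi_p(v,v).$$
There are $\delta$ hyperplanes $H_u$ through $p$, in general position. Each is mapped into a hyperplane, so $T$ preserves each of their tangent spaces. By Lemma \ref{lm:web}, $T(v)$ is proportional to $v$.

This holds at every general $p$. So the image of a general line has everywhere proportional velocity and acceleration, and is a line. Then $\FF_{m-1}$ is the whole Grassmannian, of dimension $2m-2>m-1$. This contradicts Theorem \ref{thm:linear}.

\smallskip\noindent{\bf Case 2: $\delta=k+1$.}
Project $\Gamma$ from $k-2$ general points $u_i$, and project $\Gamma'$ from their images. We obtain plane cubics $\Gamma_0$ and $\Gamma_0'$, birational to $C$ and $C'$. The map $\varphi$ sends the plane $\bigcap H_{u_i}$ onto the plane $\bigcap H'_{\psi(u_i)}$. Hence $\psi$ sends a general collinear triple of $\Gamma_0$ to a collinear triple of $\Gamma_0'$. The three images are distinct, since pairs in a fiber of $\psi$ form only a one-dimensional family.

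Give the smooth loci of the cubics their group laws, with flexes as origins. For general $u,v$ we have
$$\psi(u)+\psi(v)+\psi(-u-v)=0.$$
Let $\omega,\omega'$ be nonzero invariant differentials, and write $\psi^*\omega'=h\omega$. Differentiating in $u$ gives $h(u)=h(-u-v)$, so $h$ is a nonzero constant.

On the normalization, an invariant differential has no pole if the cubic is smooth. It has two simple poles if the cubic is nodal, and one double pole if it is cuspidal. At a point of ramification index $\rho$, a pole of order $a$ pulls back to a pole of order $\rho(a-1)+1$.

If $\omega'$ had a double pole, that pole would have a single preimage, with $\rho=1$. This contradicts $d\geq2$.

If $\omega'$ has no pole, then $C$ and $C'$ have genus one. By Riemann--Roch, $\Gamma$ is an elliptic normal curve, and we are in case (b).

If $\omega'$ has two simple poles, then each has a single preimage. In suitable coordinates $\psi(\tau)=\tau^d$, and $0,\infty$ lie over the node of $\Gamma_0$. These are the ramification points of $\psi$, so they do not depend on the $u_i$. Distinct points of $\Gamma$ remain distinct after projection from $k-2$ general points of $\Gamma$. Hence $0$ and $\infty$ already have the same image in $\Gamma$. The linear system defining $\Gamma$ is therefore the hyperplane $a_0=\kappa a_{k+1}$ in $H^0(\mathcal O_{\PP^1}(k+1))$, with $\kappa\neq0$. Rescaling $\tau$ gives $\kappa=1$, which is case (c).
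\end{proof}

\section{Application: the case $d=2$}\label{sec:quadrics}
For quadrics, $\LL_2$ is infinite exactly when $\PP(I_2)$ contains infinitely many reducible quadrics. We first compute the central simple modules of a factor of such a quadric.

\begin{lm}\label{lm:moving}
Let $B=S/J$ be a c.i. of $n$ quadrics in a polynomial ring $S$ in $n$ variables. Suppose that there are analytic one-parameter families of linear forms $z(\tau),P(\tau)$ such that the products $g(\tau)=z(\tau)P(\tau)$ lie in $J_2$ and span it. Then $B$ has the SLP.
\end{lm}
\begin{proof}
We use induction on $n$, the cases $n\leq1$ being clear. Evaluate all forms and derivatives at a general $\tau$. By the Wronskian criterion, $g,g',\ldots,g^{(n-1)}$ is a basis of $J_2$. For $0\leq i\leq n-1$ put
$$N_i=(z,P,P',\ldots,P^{(i-1)}),\qquad B_i=B/N_iB,$$
so that $N_0=(z)$. The Leibniz rule gives
$$g,\ldots,g^{(i)}\in N_i,\qquad g^{(i+1)}\equiv(i+1)\,z'P^{(i)}\pmod{N_i}.$$
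Thus $N_i$ contains a regular sequence of length $i+1$, and its $i+1$ linear generators are independent. It follows that $B_i$ is the c.i. of the quadrics $g^{(i+1)},\ldots,g^{(n-1)}$ in $n-1-i$ variables. In particular $\dim B_i=2^{n-1-i}$.

For $i\leq n-2$, the first equation of $B_i$ is $z'P^{(i)}$. Hence the annihilator of $P^{(i)}$ in $B_i$ is $(z')$, and
\begin{equation}\label{eq:csm}
P^{(i)}B_i\cong\big(B_i/(z')\big)(-1).
\end{equation}
Here $B_i/(z')$ is a c.i. of $n-2-i$ quadrics.

Next, $z^{j+1}P^{(j)}=0$ in $B$ for all $j$. This follows by induction, differentiating the previous relation and multiplying by $z$, as in \cite{AR}. So the ideals $K_i=(0:z^i)+(z)$ satisfy $K_i\supseteq N_iB$ for $i\leq n-1$. In particular $K_{n-1}$ and $K_n$ contain $B_+$. Also $K_{n+1}=B$, since $B_{n+1}=0$ in the grading of $B$. Using $z^iB/z^{i+1}B\cong B/K_i$, we find
$$2^n=\sum_{i=0}^{n}\dim B/K_i\leq\sum_{i=0}^{n-1}2^{n-1-i}+1=2^n.$$
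Equality must hold term by term. Hence $K_i=N_iB$ for $i\leq n-1$, and $K_n=B_+$.

The central simple modules of $(B,z)$ are therefore $\C$ and the modules \eqref{eq:csm}. The images of $z(\tau)$ and $P(\tau)$ satisfy the hypothesis of the lemma for each $B_i/(z')$, since their products span its equations. By induction all these modules have the SLP. Proposition \ref{prop:HW}(1) completes the proof.
\end{proof}

\begin{thm}\label{thm:quadrics}
Let $A$ be an artinian c.i. of quadrics, and let $\Gamma\subseteq\LL_2$ be an irreducible curve spanning $\PP(V)$. Then $A_\Gamma$ has the SLP. Moreover $A$ has the SLP whenever the smaller c.i. $A/VA$ has it. In particular:
\begin{enumerate}
\item every norm algebra with $d=2$ has the SLP;
\item if some c.i. of quadrics fails the SLP, then every such algebra of least codimension has only finitely many reducible quadrics in $\PP(I_2)$.
\end{enumerate}
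\end{thm}
\begin{proof}
Take a local parametrization $z(\tau)$ of $\Gamma$, with corresponding quadrics $z(\tau)P(\tau)$. By Proposition \ref{prop:sub}, we have $P(\tau)\in V$, and these quadrics span the equations of $A_\Gamma$. So $A_\Gamma$ has the SLP by Lemma \ref{lm:moving}. The statement about $A$ follows from Propositions \ref{prop:sub} and \ref{prop:HW}(2).

For (1), take $\Gamma$ to be the curve of evaluations. For (2), note that $A/VA$ is a c.i. of at most $m-1$ quadrics.
\end{proof}

\begin{rmk}
The SLP is known for c.i. of at most five quadrics, by \cite{AR} and \cite{BFP}. Theorem \ref{thm:quadrics} therefore gives it for every c.i. of six or seven quadrics with infinite $\LL_2$.
\end{rmk}

\end{document}
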